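\documentclass[reqno]{amsart}
\usepackage{amssymb,latexsym,amsmath,amsthm,enumerate}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HL}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Embeddings of finite orthomodular lattices]
{Hilbert space embeddings of finite orthomodular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{06C15, 03D35, 03G12, 46C05, 20F55}
\keywords{orthomodular lattice, Hilbert lattice, embedding problem,
undecidability, solution group}

\begin{abstract}
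We prove that no algorithm decides whether a finite orthomodular
lattice embeds into the ortholattice of closed subspaces of a
Hilbert space. The same holds for the question whether it satisfies
all identities of Hilbert lattices. Both problems are already
undecidable for lattices of height four. The proof attaches a finite
lattice to a two-dimensional complex with signs on its triangles.
A sphere of odd total sign in the complex excludes the lattice from
the variety generated by Hilbert lattices. When there is no such
sphere, a generic solution of the triangle relations yields an
embedding. Consequences concern projection lattices of von Neumann
algebras and finite subalgebras of Hilbert lattices with no
two-valued state.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The embedding problem for orthomodular lattices asks which of them
can be realized by closed subspaces of a Hilbert space, with
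intersection, closed span and orthogonal complement as operations.
These subspace lattices, called Hilbert lattices, are the
motivating models of quantum logic \cite{BvN}. The problem is
already difficult for finite lattices; see Harding and Wang
\cite[Section 5]{HW} for a survey of this circle of questions.

In finite dimension the answer is classical. A subalgebra is then
modular, and a finite modular ortholattice is a direct product of
ortholattices of height at most two \cite{Kal}. In infinite dimension
the sum of two closed subspaces need not be closed, and this
restriction disappears. Many necessary conditions remain. They
include the existence of states, which can fail by an example of
Greechie \cite{Gre}, the orthoarguesian laws, and the identities
of Godowski \cite{God} and Mayet \cite{May}. Megill and
Pavi\v{c}i\'c \cite{MP} compare these families of identities by
testing them on finite lattices. The argument of
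\cite[Theorem II.12]{PMMF} rules out most Greechie lattices when
atoms must go to one-dimensional subspaces. We make no such
requirement.

The closest earlier result is due to Fritz \cite{Fritz}. Using a
theorem of Slofstra \cite{Slo}, he proved that it is undecidable
whether a finite hypergraph can be labelled by projections so that
each hyperedge sums to the identity; see \cite{DS} for related
results on partial Boolean algebras. A labelling of this kind says
nothing about joins of noncommuting projections, and the projections
may generate an infinite lattice. An embedding of a finite lattice
must preserve every join. Fritz's theorem therefore leaves the
embedding problem for finite lattices open.

Our main result shows that this problem has no algorithmic solution.
More generally, no class lying between the embeddable finite lattices
and the finite lattices satisfying all Hilbert lattice identities
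is recursively enumerable (Theorem~\ref{thm:undecidable}).
Thus every effectively checkable list of necessary conditions is
insufficient (Corollary~\ref{cor:tests}). This parallels the theorem
of Hirsch and Hodkinson on finite relation algebras \cite{HH}.
The result follows from an exact embedding criterion for a family of
lattices of height four (Theorem~\ref{thm:criterion}).

The construction adapts an idea of Shao and Yue
\cite[Sections 3.1 and 3.4]{SY}. They attach a relation with three
factors to each vertex-star of a cubic graph. If the stars fit
together into a sphere, then in every group the relation at one star
is forced by all the others. Violating that one relation gives a
finite semiring with a global obstruction and no local one.
We regard the stars as triangles, replace the sphere by a general
two-dimensional complex, and violate relations by changing their
signs. The obstruction becomes a sphere of odd total sign mapped
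into the complex, and its existence is undecidable. The main work is
to prove that there is no other obstruction. In \cite{SY}, a Rees
quotient removes the unwanted products from a representation.
Here a deformation of representations removes the unwanted
intersections of subspaces.

Several other ideas are borrowed. Solution groups are due to Cleve,
Liu and Slofstra \cite{CLS}. Their relation to planarity and to
two-dimensional complexes goes back to Arkhipov \cite{Ark} and to
Okay and Raussendorf \cite{OR}. Lemma~\ref{lem:sign-survives} is an
embedding statement in the spirit of \cite{Slo}, and its proof is a
combinatorial form of the branched covers of cube complexes used by
Leary \cite{Leary}. The deformation is the bending construction for
amalgams \cite{JM}, applied to unitary representations.

Section~\ref{sec:preliminaries} collects the facts about lattices,
complexes and Coxeter groups that we need.
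Section~\ref{sec:main} constructs the finite lattices and proves the
two theorems. Applications and examples are given in
Section~\ref{sec:consequences}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Ortholattices and Hilbert lattices}

An \emph{ortholattice} is a bounded lattice with an order-reversing
involution $x\mapsto x'$ such that $x\wedge x'=0$. It is
\emph{orthomodular} if $x<y$ implies $y\wedge x'\ne0$.
Subalgebras, homomorphisms and embeddings always refer to the
signature $\{\wedge,\vee,{}',0,1\}$. By orthomodularity, a
homomorphism from an orthomodular lattice is injective if no
nonzero element is sent to zero.

For a real or complex Hilbert space $H$, let $\HL(H)$ be the
orthomodular lattice of its closed subspaces. Let $\mathcal H$ be the
variety generated by all these \emph{Hilbert lattices}.
A complex Hilbert lattice is a subalgebra of the Hilbert lattice of
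the underlying real space, and $\prod_i\HL(H_i)$ embeds into
$\HL(\bigoplus_iH_i)$. Hence every member of $\mathcal H$ is a
homomorphic image of a subalgebra of one real Hilbert lattice.

Write $\ell^2$ for the separable infinite-dimensional real Hilbert
space, and let $\mathcal E$ be the class of finite ortholattices that
embed into $\HL(\ell^2)$. The map $D\mapsto D\otimes_{\mathbb R}H$
shows that $\HL(\ell^2)$ embeds into $\HL(H)$ for every
infinite-dimensional $H$, real or complex. Hilbert spaces in
Section~\ref{sec:main} are real.

Let $\perp$ be a symmetric irreflexive relation on a set $\Omega$.
For $A\subseteq\Omega$, let $A^\perp$ consist of the elements
orthogonal to all members of $A$, and write $c^\perp$ for
$\{c\}^\perp$. A set is \emph{closed} if it has the form $A^\perp$.
The closed sets form an ortholattice, with intersection as meet
and $A\mapsto A^\perp$ as orthocomplement.

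\subsection{Complexes and spheres}

A \emph{complex} means a finite connected simplicial complex which
is the union of its triangles. Simplices are identified with their
vertex sets. A complex is \emph{admissible} if
\begin{enumerate}[({A}1)]
\item every set of pairwise adjacent vertices is a simplex, and so
has at most three elements;
\item every cycle of length four has a chord;
\item every closed edge path of length at most five is null-homotopic.
\end{enumerate}
The subdivision rule in the next proof is due to Dranishnikov
\cite{Dra}.

\begin{lemma}[Admissible subdivisions]\label{lem:subdivision}
From every complex one can compute an admissible subdivision.
\end{lemma}

\begin{proof}
First perform seven barycentric subdivisions. In the maximum metric
on the original barycentric coordinates, every triangle now has
diameter at most $(2/3)^7<1/15$. Every point has some coordinate at
least $1/3$. After any further subdivision, a path of at most five
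edges therefore lies in the open star of an original vertex.
This gives (A3).

Next bisect every edge. In each triangle $v_1v_2v_3$, let $m_i$ be
the midpoint opposite $v_i$, and insert three interior vertices
$c_1,c_2,c_3$. Use the ten triangles
\[
 c_1c_2c_3,\qquad c_ic_jm_k,\qquad v_ic_im_j
 \qquad(\{i,j,k\}=\{1,2,3\}).
\]
A cycle avoiding all interior vertices has length at least six.
It thus suffices to consider cycles and cliques through $c_1$.
The neighbors of $c_1$ form the chordless pentagon
$v_1,m_2,c_3,c_2,m_3$, which proves (A1).
Up to symmetry, its nonadjacent pairs are $\{v_1,c_2\}$,
$\{m_2,c_2\}$ and $\{m_2,m_3\}$. Their only common neighbors other
than $c_1$ are $m_3$, $c_3$ and $v_1$, respectively. Each of these
is adjacent to $c_1$, which proves (A2).
\end{proof}

For triangles $E,F$, say that a vertex $v$ \emph{separates $E$ from
$F$} if $v\in E\setminus F$ and all neighbors of $v$ in $F$ belong
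to $E$. The only possible common edge of $E$ and $F$ is then
$E\setminus\{v\}$.

\begin{lemma}[Separating vertices]\label{lem:separate}
In an admissible complex, let $F$ be a triangle and let $C$ be an
edge or a triangle not contained in $F$. Then there are a triangle
$E\supseteq C$ and a vertex $v\in C$ separating $E$ from $F$.
\end{lemma}

\begin{proof}
For $p\in C\setminus F$, let $N(p)$ be the set of neighbors of $p$
in $F$. If $z\in N(p)\setminus N(q)$ and
$z'\in N(q)\setminus N(p)$, then $p,q,z',z$ is a chordless cycle.
By (A2), the sets $N(p)$ therefore form a chain. Choose $v$ with
$N(v)$ least. The vertices of $C\cup N(v)$ are pairwise adjacent,
so by (A1) they lie in a triangle $E$.
\end{proof}

A \emph{signing} of a two-dimensional cell complex $Z$ is a map $s$
from its $2$-cells to $\mathbb Z/2$. It represents a class in
$H^2(Z;\mathbb Z/2)$. We say that $s$ \emph{vanishes on spheres} if
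this class pulls back to zero under every continuous map $S^2\to Z$.

If $Z$ is the complex of a group presentation $\langle A\mid R\rangle$,
put
\begin{equation}\label{eq:Pi}
 \Pi(Z,s)=\langle A,J\mid J^2=1,\ Ja=aJ\ (a\in A),\
                       r=J^{s(r)}\ (r\in R)\rangle.
\end{equation}
The following fact is standard.

\begin{lemma}\label{lem:spheres}
We have $J\ne1$ in $\Pi(Z,s)$ if and only if $s$ vanishes on spheres.
\end{lemma}

\begin{proof}
Let $\Phi=\pi_1(Z^1)$ be the free group on $A$. The group
$\pi_2(Z,Z^1)$ is generated by the $\Phi$-translates of the $2$-cells.
The boundary map and evaluation of $s$ give a homomorphism
\[
 \pi_2(Z,Z^1)\longrightarrow\Phi\times\langle J\rangle,
 \qquad \omega\longmapsto(\partial\omega,J^{s(\omega)}).
\]
Its image is the normal closure of the pairs $(r,J^{s(r)})$, and the
quotient by this image is $\Pi(Z,s)$. Thus $J=1$ exactly when $s$ is
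nonzero on $\ker\partial$, which is the image of $\pi_2(Z)$.
\end{proof}

\subsection{Coxeter groups}

For a complex $Y$, let $W$ be the right-angled Coxeter group with
generators $r_u$, one for each vertex, and relations $r_u^2=1$ and
$(r_ur_v)^2=1$ for each edge $uv$. Let $\ell$ be its length function
and $W^+$ the subgroup of elements of even length. For a vertex set
$S$, put $W_S=\langle r_u:u\in S\rangle$ and $W_S^+=W_S\cap W^+$.
We use three standard facts; see \cite[Chapter 4]{Davis} for the first two.
\begin{enumerate}[({W}1)]
\item The set $D(w)=\{u:\ell(wr_u)<\ell(w)\}$ consists of pairwise
adjacent vertices. If $C$ is a simplex, each coset of the form
$wW_C$ spans a cube of dimension $|C|$ in the Cayley graph. This
cube has a unique longest element, and it is the unique element
$w'$ of the coset with $C\subseteq D(w')$.
\item The group $W_S$ is the right-angled Coxeter group of the graph
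induced on $S$.
\item Fix $v\in S$ and put $y_u=r_vr_u$. Then $W_S^+$ has the
presentation
\begin{equation}\label{eq:even}
 \langle y_u\ (u\in S)\mid y_v=1,\
   (y_u^{-1}y_z)^2=1\ \ (u,z\in S\text{ adjacent})\rangle.
\end{equation}
\end{enumerate}
The third follows from (W2) by Reidemeister--Schreier rewriting
with the transversal $\{1,r_v\}$.

\section{Lattices of signed complexes}
\label{sec:main}

Finite lattices are given as inputs by their operation tables.

\begin{theorem}\label{thm:undecidable}
Let $\mathcal K$ be a class of finite orthomodular lattices with
$\mathcal E\subseteq\mathcal K\subseteq\mathcal H$. Then the members
of $\mathcal K$ of height four do not form a recursively enumerable
set. In particular, for every infinite-dimensional real or complex
Hilbert space $H$, it is undecidable whether a finite orthomodular
lattice embeds into $\HL(H)$, and it is undecidable whether it
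satisfies all identities of $\HL(H)$.
\end{theorem}

This will be deduced from the following criterion.

\begin{theorem}[The sphere criterion]\label{thm:criterion}
From an admissible complex $Y$ and a signing $s$ one can compute a
finite orthomodular lattice $L(Y,s)$ of height four for which the
following conditions are equivalent:
\begin{enumerate}[$(\rm i)$]
\item $L(Y,s)$ embeds into $\HL(\ell^2)$;
\item $L(Y,s)\in\mathcal H$;
\item $s$ vanishes on spheres.
\end{enumerate}
\end{theorem}

Until Section~\ref{sec:proofs}, fix an admissible complex $Y$ and
a signing $s$.

\subsection{Outcomes and closed sets}

An \emph{outcome} $a$ consists of a triangle $E_a$ and values
$a(e)\in\{1,-1\}$ on its three edges, with product $(-1)^{s(E_a)}$.
Each triangle has four outcomes, and any two of them agree on exactly
one edge. For $v\in E_a$, let $a^v$ be obtained from $a$ by changing
the values on the two edges containing $v$. The three outcomes $a^v$
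are the other outcomes of $E_a$.

Let $\Omega$ be the set of all outcomes. Put $a\perp b$ if $a$ and $b$
take opposite values on some common edge, and define $L(Y,s)$ to be
the ortholattice of closed subsets of $\Omega$. For an edge $e$ and a
sign $\eps$, write
\[
 [e,\eps]=\{a\in\Omega:e\subset E_a,\ a(e)=\eps\}.
\]
Thus $c^\perp$ is the union of the three sets $[e,-c(e)]$ with
$e\subset E_c$.

\begin{lemma}\label{lem:pairs}
Let $a\perp b$.
\begin{enumerate}[$(\rm i)$]
\item If $E_a=E_b$ and $a(e)=b(e)=\eps$, then
$\{a,b\}^\perp=[e,-\eps]$.
\item If $E_a\ne E_b$, let $u$ and $v$ be the vertices of $E_a$ and
$E_b$ opposite their common edge. Then $\{a,b\}^\perp=\{a^u,b^v\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case the displayed outcomes are orthogonal to $a$ and $b$.
Conversely, let $c\perp a,b$. Distinct triangles share at most one
edge.

In (i), if $E_c=E_a$, then $c$ is one of the two remaining outcomes
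of this triangle, and $c(e)=-\eps$. Otherwise $a$ and $b$ both
disagree with $c$ on the unique common edge, which must be $e$.

In (ii), let $e$ be the common edge, so that $a(e)=-b(e)$.
If $E_c=E_a$, then $c(e)=a(e)$ and $c=a^u$; the case $E_c=E_b$ is
symmetric. A third triangle $E_c$ cannot contain $e$, since $c$ would
have to disagree there with both $a$ and $b$. It would therefore
contain $u$ and $v$, and $E_a\cup E_b$ would violate (A1).
\end{proof}

Call a set $A\subseteq\Omega$ \emph{saturated} if it obeys three rules.
\begin{enumerate}[({S}1)]
\item If $A$ contains all four outcomes of a triangle, then $A=\Omega$.
\item If $A$ contains two distinct outcomes of one triangle, both with
value $\eps$ on $e$, then $[e,\eps]\subseteq A$.
\item If $a,b\in A$, $a\not\perp b$, and $v$ separates $E_a$ from
$E_b$, then $a^v\in A$.
\end{enumerate}

\begin{proposition}[The closed sets]\label{prop:closed}
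A subset of $\Omega$ is closed if and only if it is saturated.
The closed sets are
\begin{equation}\label{eq:list}
 \varnothing,\qquad \{a\},\qquad
 \{a,b\}\ \ (a\perp b,\ E_a\ne E_b),\qquad
 [e,\eps],\qquad c^\perp,\qquad \Omega.
\end{equation}
The lattice $L(Y,s)$ is orthomodular and has height four.
\end{proposition}

\begin{proof}
\emph{Step 1: the listed sets are closed.}
For $\{a,b\}$ and $[e,\eps]$ this follows from Lemma~\ref{lem:pairs}.
The set $\{a\}$ is the intersection of $[e,a(e)]$ and $[f,a(f)]$ for
two edges $e,f$ of $E_a$. The other cases are immediate.

\emph{Step 2: closed sets are saturated.}
The rules are preserved by intersections, so it suffices to consider
$c^\perp$. Every triangle has an outcome agreeing with $c$ on all
common edges, which gives (S1). Rule (S2) follows from
Lemma~\ref{lem:pairs}(i).

For (S3), let $a,b\in c^\perp$ and $v$ be as in that rule, and put
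$e=E_a\setminus\{v\}$. If $v\notin E_c$, then $c$ disagrees with $a$
on $e$, and hence with $a^v$. Suppose $v\in E_c$. The edge on which
$c$ disagrees with $b$ avoids $v$, so its endpoints are neighbors of
$v$ in $E_b$. They belong to $E_a$, and thus this edge is $e$.
Since $a\not\perp b$, we get $a^v(e)=a(e)=b(e)\ne c(e)$.

\emph{Step 3: saturated sets are listed.}
Let $A$ be saturated, and let $m$ be the largest number of outcomes
of one triangle that belong to $A$. If $m=4$, then $A=\Omega$.

Suppose $m=3$, and let $A$ contain the three outcomes $c^u$,
$u\in E_c$. Rule (S2) gives $c^\perp\subseteq A$.
If $b\in A\setminus c^\perp$, then $E_b\ne E_c$. By
Lemma~\ref{lem:separate}, some $v$ separates $E_c$ from $E_b$.
The outcomes $c^v$ and $c$ agree on $E_c\setminus\{v\}$, so
$c^v\not\perp b$. Rule (S3) now puts $c$ in $A$, a contradiction.
Hence $A=c^\perp$.

Suppose $m=2$. Then $A$ contains some $[e,\eps]$. Let
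$b\in A\setminus[e,\eps]$. If $e\subset E_b$, then $A$ contains three
outcomes of $E_b$. Otherwise choose $E\supseteq e$ and $v\in e$
separating $E$ from $E_b$. The two outcomes of $E$ in $[e,\eps]$
differ on $E\setminus\{v\}$, so one of them, say $a$, is not
orthogonal to $b$. Then $a^v\in A$ is a third outcome of $E$.
Both cases are impossible, and $A=[e,\eps]$.

If $m\leq1$, then (S3) and Lemma~\ref{lem:separate} show that the
members of $A$ are pairwise orthogonal. They have different triangles,
so Lemma~\ref{lem:pairs}(ii) gives $|A|\leq2$.

\emph{Step 4: orthomodularity.}
Give the six types in \eqref{eq:list} the ranks $0,1,2,2,3,4$.
Orthocomplementation preserves rank two. A set of rank two is the
smallest saturated set containing any two distinct members of it,
by (S2), (S3) and Lemma~\ref{lem:separate}. Also
$a^\perp\subseteq c^\perp$ implies $c=a$. Proper inclusions therefore
increase the rank. All five ranks occur in the chain
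$\varnothing\subset\{c^u\}\subset[e,-c(e)]\subset c^\perp\subset\Omega$,
where $u\in e\subset E_c$. Hence the height is four.

For closed sets $A\subsetneq B$ we must show
$B\cap A^\perp\ne\varnothing$. This is clear if $A=\varnothing$ or
$B=\Omega$. If $A=\{a\}$ and $B$ has rank two, the description of $B$
supplies an outcome orthogonal to $a$. If $A=\{a\}$ and $B=c^\perp$,
use Lemma~\ref{lem:pairs}. If $A$ has rank two and $B=c^\perp$, apply
the case already treated to $\{c\}\subsetneq A^\perp$.
\end{proof}

\subsection{The spherical obstruction}

The \emph{solution group} $G$ is generated by a central element $J$
and elements $x_{uv}=x_{vu}$, one for each edge, subject to
\begin{equation}\label{eq:solution}
 J^2=1,\qquad x_{uv}^2=1,\qquad x_{uv}x_{vw}x_{wu}=J^{s(uvw)}
\end{equation}
for every triangle $uvw$, in every order. The three generators of a
triangle commute, since the product of any two has square $1$.
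The product of the generators along a null-homotopic closed edge path
lies in $\langle J\rangle$. There is a homomorphism
\begin{equation}\label{eq:toW}
 G\longrightarrow W^+,\qquad x_{uv}\longmapsto r_ur_v,\qquad
 J\longmapsto1.
\end{equation}

\begin{lemma}\label{lem:idempotents}
Let $P_a$, $a\in\Omega$, be elements of a nonzero real algebra with
identity. Suppose that $P_aP_b=0$ whenever $a\perp b$, and that
$\sum_{E_a=E}P_a=1$ for each triangle $E$. Then $G$ has a homomorphism
to the group of units with $J\mapsto-1$. In particular, $J\ne1$.
\end{lemma}

\begin{proof}
The four elements of each triangle are orthogonal idempotents.
For $e\subset E$, put $X_{e,E}=\sum_{E_a=E}a(e)P_a$. If $e$ also lies
in $F$, then
\[
 X_{e,E}X_{e,F}=\sum_{E_a=E,\ E_b=F}a(e)b(e)P_aP_b=1,
\]
because $a(e)=b(e)$ in every nonzero term. Taking $F=E$ shows that
$X_{e,E}^2=1$. Consequently $X_{e,E}$ does not depend on $E$.
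The product over the three edges of $E$ is $(-1)^{s(E)}$, so
\eqref{eq:solution} holds.
\end{proof}

\begin{lemma}\label{lem:variety}
If $L(Y,s)\in\mathcal H$, then $J\ne1$ in $G$.
\end{lemma}

\begin{proof}
Take a subalgebra $B\leq\HL(H)$ and a surjective homomorphism
$h:B\to L(Y,s)$. Choose $d_a\in B$ with $h(d_a)=\{a\}$, and put
\[
 p_a=d_a\wedge\bigwedge_{b\perp a}d_b'.
\]
Then $h(p_a)=\{a\}$, and $p_a,p_b$ are orthogonal whenever $a\perp b$.
Let $P_a$ be the projection onto $p_a$, and let $\mathcal A$ be the
real algebra generated by these projections and $1$. The set
$\mathcal F=h^{-1}(\Omega)$ is closed under intersection and does not
contain the zero subspace. Define
\[
 I=\{T\in\mathcal A:T\text{ vanishes on some member of }\mathcal F\}.
\]
This is a proper left ideal. If $T$ vanishes on $d\in\mathcal F$,
then $TP_a$ vanishes on $p_a'\vee(p_a\wedge d)$, which also belongs
to $\mathcal F$. Thus $I$ is a two-sided ideal.
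For each triangle $E$, the operator $1-\sum_{E_a=E}P_a$ vanishes on
$\bigvee_{E_a=E}p_a$, and this join lies in $\mathcal F$ by (S1).
Apply Lemma~\ref{lem:idempotents} to $\mathcal A/I$.
\end{proof}

When $Y$ is a sphere, its triangles are the vertex-stars of the dual
cubic graph, and the sign at one star is forced by the others as in
\cite{SY}. The next lemma shows that, in general, only spheres can
force $J=1$.

\begin{lemma}[Survival of the sign]\label{lem:sign-survives}
We have $J\ne1$ in $G$ if and only if $s$ vanishes on spheres.
\end{lemma}

\begin{proof}
Collapse a spanning tree of $Y$ to a point. This is a homotopy
equivalence onto a presentation complex $Z$. The group
$\Pi=\Pi(Z,s)$ is presented by a central $J$ with $J^2=1$ and
elements $g_{uv}=g_{vu}^{-1}$, trivial on the tree, with
\[
 g_{uv}g_{vw}g_{wu}=J^{s(uvw)}.
\]
By Lemma~\ref{lem:spheres}, it suffices to show that $J\ne1$ in $G$
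exactly when $J\ne1$ in $\Pi$.

Let $z_u\in G$ be the product along the tree path from a fixed root to
$u$. Then $g_{uv}\mapsto z_ux_{uv}z_v^{-1}$ and $J\mapsto J$ define a
homomorphism $\Pi\to G$. This proves one implication.
For the other, assume $J\ne1$ in $\Pi$. We construct an action of $G$
in which $J$ acts nontrivially.

\medskip
\noindent\emph{Labels on the Cayley graph.}
Each edge of the Cayley graph of $W$ joins an element $h$ of odd length
to some $hr_u$. We shall give it a label $\rho(h,u)\in\Pi$.
For adjacent $u,v$, call
\[
 t(h;u,v)=\rho(h,u)\,g_{uv}\,\rho(h,v)^{-1}
\]
the \emph{transport} from $hr_u$ to $hr_v$ through $h$. For any labels,
\begin{equation}\label{eq:transport}
 t(h;v,u)=t(h;u,v)^{-1},\qquad
 t(h;u,v)\,t(h;v,w)\,t(h;w,u)=J^{s(uvw)}.
\end{equation}
A square $hW_{\{u,v\}}$ has two odd and two even vertices. Call it
\emph{flat} if the two transports between its even vertices agree:
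\begin{equation}\label{eq:flat}
 t(h;u,v)=t(hr_ur_v;v,u).
\end{equation}
Each of its four labels occurs once in this equation. Any three of
them can therefore be completed to a flat square.

If five faces of a three-dimensional cube $wW_E$ are flat, so is the
sixth. Indeed, let $p,q,m,n$ be the even vertices, with $p,q$ on the
sixth face, and put $\eta=J^{s(E)}$. Every three of them are the
neighbors of an odd vertex of the cube. By \eqref{eq:transport}, the
two transports from $p$ to $q$ are $\eta\,t_{pm}t_{mq}$ and
$\eta\,t_{pn}t_{nq}$, where the transports on the other five diagonals
are unambiguous. The two remaining triples give
$t_{pn}=\eta\,t_{pm}t_{mn}$ and $t_{nq}=\eta\,t_{nm}t_{mq}$.
Hence $t_{pn}t_{nq}=t_{pm}t_{mq}$.

Now proceed by induction on $\ell(w)$. At $w$, we label the edges
$\{w,wr_u\}$ with $u\in D(w)$, so that all squares with longest
vertex $w$ become flat. By (W1), these squares correspond to the pairs
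in $D(w)$, and their edges not containing $w$ are already labelled.
By (A1), $|D(w)|\leq3$. Give one of the new edges, with index $u$, the
label $1$. For each other $v\in D(w)$, choose the label that makes
$wW_{\{u,v\}}$ flat. If $|D(w)|=3$, one square remains. It is the
sixth face of $wW_{D(w)}$, whose three faces avoiding $w$ are flat by
induction. It is therefore flat too.

\medskip
\noindent\emph{The action.}
On $W^+\times\Pi$ define
\[
 (w,\alpha)\cdot x_{uv}=\bigl(wr_ur_v,\ \alpha\,t(wr_u;u,v)\bigr),
 \qquad (w,\alpha)\cdot J=(w,\alpha J).
\]
Equation \eqref{eq:flat}, with $h=wr_u$, says that $x_{uv}$ and $x_{vu}$
act in the same way. When $x_{uv}x_{vu}$ or $x_{uv}x_{vz}x_{zu}$ is
applied to $(w,\alpha)$, all transports pass through the same odd
element $wr_u$. Thus \eqref{eq:transport} gives the relations
\eqref{eq:solution}. The action of $J$ commutes with all generators
and is nontrivial.
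\end{proof}

\subsection{Bending and generic solutions}

Throughout this subsection assume that $J\ne1$ in $G$.
A \emph{solution} on $H$ is a representation $\pi$ of $G$ by surjective
linear isometries of $H$, with $\pi(J)=-1$. For an outcome $a$, let
$\pi(a)$ be the joint eigenspace on which $\pi(x_e)$ acts as $a(e)$
for all $e\subset E_a$. Its projection is
\[
 P_a^\pi=\prod_{e\subset E_a}\frac{1+a(e)\pi(x_e)}2.
\]
The four subspaces of a triangle form an orthogonal decomposition
of $H$, and $a\perp b$ implies $\pi(a)\perp\pi(b)$. Every solution thus
respects (S1) and (S2). We seek one that also respects (S3).

\begin{lemma}[Local extension]\label{lem:local}
Let $a\not\perp b$, let $v$ separate $E_a$ from $E_b$, and let $\pi$ be
a solution on a separable space $H$. There are a solution $\pi'$ on a
separable space $K$ and a linear isometry $R:H\to K$ such that
\begin{enumerate}[$(\rm i)$]
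\item $\pi'(x_{mn})R=R\,\pi(x_{mn})$ for every triangle $vmn$;
\item $R$ maps $\pi(a^v)$ into $\pi'(a)\cap\pi'(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the set of neighbors of $v$, and put
\[
 F=E_b\setminus E_a,\qquad S=\{v\}\cup N\cup F.
\]
The set $F$ is nonempty and disjoint from $\{v\}\cup N$, and
$S$ contains $E_a$ and $E_b$.

Choose a path $\gamma_u$ from $v$ to each $u\in S$ as follows. The path
$\gamma_v$ is empty, and $\gamma_n$ is the edge $vn$ for $n\in N$.
If some $n_0\in N$ is adjacent to some $z_0\in F$, fix such a pair and
let $\gamma_{z_0}$ be $v,n_0,z_0$. Otherwise choose $z_0\in F$ and
$\gamma_{z_0}$ arbitrarily. For every other $z\in F$, extend
$\gamma_{z_0}$ by the edge $z_0z$. For each edge $uz$ inside $S$, the
loop formed by $\gamma_u$, $uz$ and the reverse of $\gamma_z$ is freely
homotopic to a closed path of length at most five. By (A3), it is
null-homotopic.

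Let $y_u\in G$ be the product along $\gamma_u$. We have shown that
\begin{equation}\label{eq:gauge}
 y_u^{-1}y_z\in x_{uz}\langle J\rangle
 \qquad(u,z\in S\text{ adjacent}).
\end{equation}
The $y_u$ therefore satisfy the relations in \eqref{eq:even}.
The map \eqref{eq:toW} sends $y_u$ to $r_vr_u$, so by (W3) it restricts
to an isomorphism from $\langle y_u:u\in S\rangle$ onto $W_S^+$.
Since it kills $J\ne1$,
\[
 M=\langle J,\,y_u\ (u\in S)\rangle\cong\langle J\rangle\times W_S^+.
\]

For any signs $\eps_z$, $z\in F$, we can now define a representation
$\theta$ of $M$ on $H$ by
\[
 \theta(J)=-1,\qquad \theta(y_n)=-\pi(x_{vn})\quad(n\in N),\qquad
 \theta(y_z)=\eps_z\quad(z\in F).
\]
The relations \eqref{eq:even} hold because the $\pi(x_{vn})$ have square
$1$ and commute for adjacent $m,n\in N$, by (A1).
As $y_n=x_{vn}$, equation \eqref{eq:gauge} gives
\[
 \theta(x_{vn})=-\pi(x_{vn}),\qquad \theta(x_{mn})=\pi(x_{mn})
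 \qquad(m,n\in N\text{ adjacent}).
\]
Hence $\theta(x_e)$ acts on $\pi(a^v)$ as $a(e)$ for every
$e\subset E_a$.

We claim that the signs can be chosen so that $\theta(x_e)$ acts on
$\pi(a^v)$ as $b(e)$ for every $e\subset E_b$. We may assume
$\pi(a^v)\ne0$. Each vertex $u$ of $E_b$ lies in $F$ or in
$E_a\setminus\{v\}$, so $\theta(y_u)$ acts on $\pi(a^v)$ as a scalar.
By \eqref{eq:gauge}, the generators of $E_b$ act there by the values of
some outcome $b_0$ of $E_b$. Changing $\eps_z$ replaces $b_0$ by $b_0^z$.
If $|F|\geq2$, all four outcomes arise in this way. If $F=\{z\}$, then
$b_0$ and $b$ both agree with $a$ on the common edge opposite $z$, so
$b\in\{b_0,b_0^z\}$. This proves the claim.

Let $\pi'$ be the representation of the countable group $G$ induced
from $\theta$. It is a solution, since $J$ is central. The inclusion
$R$ of $H$ as the summand at the trivial coset satisfies
$\pi'(g)R=R\theta(g)$ for $g\in M$. This gives (i) and (ii).
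\end{proof}

\begin{lemma}[Bending]\label{lem:bending}
In the setting of Lemma~\ref{lem:local}, there are solutions $\pi_t$
on $H\oplus K$, $0<t<1$, such that $\pi_t(x_e)$ tends in norm to
$\pi(x_e)\oplus\pi'(x_e)$ as $t\to0$, and
\[
 \pi(a^v)\oplus0\subseteq\pi_t(a)+\pi_t(b).
\]
\end{lemma}

\begin{proof}
Put $\pi_0=\pi\oplus\pi'$ and $T(\xi,\eta)=(R^*\eta,-R\xi)$.
This operator is skew-adjoint. By Lemma~\ref{lem:local}(i) and its
adjoint, it commutes with $\pi_0(x_{mn})$ for every triangle $vmn$.
Put $U_t=e^{tT}$ and define
\[
 \pi_t(x_e)=
 \begin{cases}
  U_t\,\pi_0(x_e)\,U_t^{-1},&v\in e,\\
  \pi_0(x_e),&v\notin e.
 \end{cases}
\]
For a triangle containing $v$, all three operators have been conjugated
by $U_t$. For any other triangle they are unchanged. Thus $\pi_t$ is
a solution, with $\pi_t(a)=U_t\pi_0(a)$ and $\pi_t(b)=\pi_0(b)$.

Let $\psi\in\pi(a^v)$ and $\varphi=(0,R\psi)$. Then
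$\varphi\in\pi_0(a)\cap\pi_0(b)$. Since $T\varphi=(\psi,0)$ and
$T(\psi,0)=-\varphi$, we obtain
\[
 (\sin t)\,(\psi,0)=U_t\varphi-(\cos t)\,\varphi
 \in\pi_t(a)+\pi_t(b).\qedhere
\]
\end{proof}

\begin{proposition}[Generic solutions]\label{prop:generic}
There is a solution $\pi$ on $\ell^2$ such that $\pi(a)\ne0$ for every
outcome $a$, and
\begin{equation}\label{eq:generic}
 \pi(a^v)\leq\pi(a)\vee\pi(b)
\end{equation}
whenever $a\not\perp b$ and $v$ separates $E_a$ from $E_b$.
\end{proposition}

\begin{proof}
Put $H=\ell^2$, and let $\mathcal X$ be the set of solutions on $H$.
It is nonempty: take a countably infinite multiple of the
$(-1)$-eigenspace of $J$ in the regular representation.
Regard a solution as the tuple $(\pi(x_e))_e$ of self-adjoint
contractions, with the strong operator topology. The self-adjoint
contractions form a completely metrizable space, on which products
depend continuously on their factors. Hence $\mathcal X$ is closed in
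a finite power of this space and is completely metrizable. The maps
$\pi\mapsto P_a^\pi$ are continuous.

We use the following observation. Let a basic neighborhood of
$\pi\in\mathcal X$ be given by
$\|\tau(x_e)\xi_i-\pi(x_e)\xi_i\|<\delta$ for all edges $e$ and finitely
many vectors $\xi_i$. Suppose that a solution $\tau$ on a separable space
$H\oplus K$ satisfies these inequalities. Choose a surjective linear
isometry $V:H\to H\oplus K$ fixing all $\xi_i$, all $\pi(x_e)\xi_i$, and
any further prescribed vector of $H$. Then $V^{-1}\tau V$ belongs to the
neighborhood.

For each $a$, the condition $\pi(a)\ne0$ defines an open set. To see
that it is dense, let $\pi$ be any solution with $\pi(a)=0$.
Then $\pi(a^u)\ne0$ for some $u\in E_a$. Negating $\pi(x_e)$ for all
edges containing $u$ gives a solution $\pi'$ with $\pi'(a)\ne0$.
Apply the observation to $\pi\oplus\pi'$.

Now fix $a,b,v$ as in \eqref{eq:generic}, a vector $\xi\in H$ and
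$n\geq1$. The set of solutions satisfying
\begin{equation}\label{eq:open}
 \|P_{a^v}^\pi\xi-P_a^\pi\alpha-P_b^\pi\beta\|<1/n
 \quad\text{for some }\alpha,\beta
\end{equation}
is open. Given any $\pi$, take $\pi_t$ from Lemma~\ref{lem:bending}.
The vector $P_{a^v}^\pi\xi$ lies in $\pi_t(a)+\pi_t(b)$, and
$P_{a^v}^{\pi_t}\xi$ tends to it as $t\to0$. For small $t$, the solution
$\pi_t$ therefore satisfies \eqref{eq:open} and the inequalities of any
prescribed basic neighborhood of $\pi$. The observation, with $V\xi=\xi$,
shows that the set is dense.

Let $\xi$ range over a countable dense subset of $H$. By the Baire
category theorem, some solution belongs to all these open dense sets.
It has the required properties.
\end{proof}

\subsection{Embeddings and undecidability}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The lattice $L(Y,s)$ is computable from its definition. It is
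orthomodular of height four by Proposition~\ref{prop:closed}.
The implication (i)$\Rightarrow$(ii) is immediate, and
(ii)$\Rightarrow$(iii) follows from Lemmas~\ref{lem:variety}
and~\ref{lem:sign-survives}.

Assume (iii). Then $J\ne1$ in $G$ by Lemma~\ref{lem:sign-survives}.
Take $\pi$ from Proposition~\ref{prop:generic} and define
\[
 \iota(A)=\bigvee_{a\in A}\pi(a)\qquad(A\in L(Y,s)).
\]
For a closed subspace $D$, the set $\{a:\pi(a)\leq D\}$ is saturated.
Indeed, the four subspaces of a triangle span $\ell^2$, which gives (S1).
Two of them span an eigenspace of some $\pi(x_e)$, which gives (S2).
Rule (S3) is \eqref{eq:generic}. By Proposition~\ref{prop:closed}, this
set is closed. For $D=\iota(A)\vee\iota(B)$ it contains $A$ and $B$,
and hence $A\vee B$. Thus $\iota$ preserves joins.

The subspaces $\iota(A)$ and $\iota(A^\perp)$ are orthogonal, and their
join is $\iota(\Omega)=\ell^2$. Thus $\iota$ preserves orthocomplements
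and is a homomorphism. It is injective because every $\pi(a)$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
By the Novikov--Boone theorem \cite[Chapter IV]{LS}, there is a finitely
presented group $Q=\langle A\mid R\rangle$ with unsolvable word problem.
The set of words $w$ with $w\ne1$ in $Q$ is then not recursively
enumerable. We may assume that all relators are nonempty and that each
generator $a$ occurs in one, adding $aa^{-1}$ if necessary.

We turn $w$ into a central sign by an HNN extension, as in \cite{Slo}.
Take new letters $y,t$, put $u=w^{-1}y^{-1}wy$, and let $Z_w$ be the
complex of the presentation
\[
 \langle A,y,t\mid R,\ t^{-1}utu^{-1}\rangle.
\]
Give the last relator the sign $1$ and all others the sign $0$.
If $w=1$ in $Q$, then $u=1$, and so $J=1$ in the group \eqref{eq:Pi}.
If $w\ne1$, then $u$ has infinite order in $Q*\langle y\rangle$.
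In this case \eqref{eq:Pi} is the HNN extension of
$(Q*\langle y\rangle)\times\langle J\rangle$ along the automorphism
$u\mapsto Ju$, $J\mapsto J$ of $\langle u\rangle\times\langle J\rangle$.
The base group embeds, so $J\ne1$. By Lemma~\ref{lem:spheres}, the
signing vanishes on spheres exactly when $w\ne1$.

The second barycentric subdivision of $Z_w$ is a complex in our sense.
Lemma~\ref{lem:subdivision} computes an admissible subdivision $Y_w$.
Let $s_w$ be $1$ on a single triangle of the last $2$-cell and $0$ on all
other triangles. This represents the same cohomology class.
Theorem~\ref{thm:criterion} now gives a computable family
$L_w=L(Y_w,s_w)$ with
\begin{equation}\label{eq:reduction}
 w\ne1\ \Longrightarrow\ L_w\in\mathcal E,\qquad
 w=1\ \Longrightarrow\ L_w\notin\mathcal H.
\end{equation}
Hence $L_w\in\mathcal K$ if and only if $w\ne1$, which proves the first
assertion. For infinite-dimensional $H$, both classes in the second
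assertion lie between $\mathcal E$ and $\mathcal H$.
\end{proof}

\section{Consequences and examples}
\label{sec:consequences}

\subsection{Necessary conditions and von Neumann algebras}

\begin{corollary}[Effective tests are incomplete]\label{cor:tests}
Let a decidable property of finite orthomodular lattices hold for every
member of $\mathcal E$. Then some finite orthomodular lattice has this
property and fails an identity valid in all Hilbert lattices.
In particular, no first-order or second-order sentence characterizes
the embeddable lattices among the finite ones.
\end{corollary}

\begin{proof}
Otherwise the property would define a decidable class between
$\mathcal E$ and $\mathcal H$. The truth of a fixed first-order or
second-order sentence in a finite lattice is decidable.
\end{proof}

\begin{corollary}\label{cor:vN}
Let $M$ be a nonzero properly infinite von Neumann algebra. It is
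undecidable whether a finite orthomodular lattice embeds into the
projection lattice of $M$. Membership of finite lattices in the variety
generated by this projection lattice is also undecidable.
\end{corollary}

\begin{proof}
The projection lattice is a subalgebra of a Hilbert lattice. It contains
a copy of $\HL(\ell^2)$, since $M$ has a unital von Neumann subalgebra
which is a factor of type $\mathrm I_\infty$. Both classes therefore
lie between $\mathcal E$ and $\mathcal H$.
\end{proof}

\subsection{Spheres, tori and states}

The boundary of the icosahedron is admissible. It gives lattices with
$80$ atoms and, by \eqref{eq:list}, with $462$ elements. Such a lattice
embeds into $\HL(\ell^2)$ when the number of triangles of sign $1$ is even.
Changing one sign takes it outside $\mathcal H$. This is the direct
counterpart of the prism with a deleted star in \cite{SY}.

A \emph{projection-valued state} of an orthomodular lattice on a nonzero
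Hilbert space $H$ is a map to $\HL(H)$ preserving $1$, orthogonality and
joins of orthogonal elements. For $\dim H=1$ this is a two-valued state.
The Kochen--Specker theorem \cite{KS} gives a finite set of subspaces with
no two-valued state. In infinite dimension, such a set can be closed
under all the ortholattice operations.

\begin{corollary}\label{cor:KS}
Let $Y$ be an admissible triangulation of the torus, with exactly one
triangle of sign $1$. Then $L(Y,s)$ is isomorphic to a finite subalgebra
of $\HL(\ell^2)$ and has no two-valued state. Moreover, some finite
subalgebra of $\HL(\ell^2)$ has no projection-valued state on any
finite-dimensional space.
\end{corollary}

\begin{proof}
Every map from $S^2$ to the torus is null-homotopic, so
Theorem~\ref{thm:criterion} gives the embedding. By
Lemma~\ref{lem:idempotents}, a two-valued state would give a solution of
\eqref{eq:solution} in $\{1,-1\}$ with $J=-1$. Each edge lies in two
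triangles, so multiplying the relations of all triangles would give
$1=-1$.

For the last assertion, the existence of a projection-valued state in a
given finite dimension is a first-order statement about $\mathbb R$.
It is decidable by Tarski's theorem. If $L_w$ has such a state, then
$w\ne1$, by Lemmas~\ref{lem:idempotents} and~\ref{lem:sign-survives}.
If the converse always held, the words with $w\ne1$ would be recursively
enumerable. Hence some $L_w$ with $w\ne1$ has no such state, and it embeds
by \eqref{eq:reduction}.
\end{proof}

\begin{remark}
The construction uses the four outcomes of a triangle, and so it needs
height four. It does not determine whether the embedding problem is
decidable for finite orthomodular lattices of height three.
\end{remark}

\end{document}
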